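\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title{Fewer than $7n/3$ shortest distances among $n$ points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a penny graph on $n$ vertices, no three of them collinear, has fewer than $7n/3$ edges. The previous record, due to Sagdeev, was $43n/18$. When only $o(n)$ vertices lie on faces other than triangles and rhombi, we determine the maximum asymptotically: it is $(9/4+o(1))n$.
\end{abstract}

\section{Introduction}

If $n$ identical coins lie on a table without overlapping, how many pairs of them can touch? Take a finite set of points at mutual distances at least $1$, and join two points by a segment if their distance is exactly $1$. The resulting plane graph is called a \textit{penny graph}. The question about the coins was answered in 1974.

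\begin{Theorem}[Harborth~\cite{Har74}]
A penny graph on $n$ vertices has at most $\lfloor 3n-\sqrt{12n-3}\rfloor$ edges, and this is attained.
\end{Theorem}

Lavoll\'ee and Swanepoel~\cite{LS} extended this bound to all plane graphs with edges of unit length. The bound is attained by pieces of the triangular lattice, which are full of collinear points. Brass~\cite[Section~5.7, Problem~1]{BMP} asked what happens for \textit{general} penny graphs, that is, those with no three collinear vertices. T\'oth~\cite{Toth97} gave the upper bound $17n/7$ and a lower bound of $37n/16-O(\sqrt n)$. The best upper bound known to us is the following one, whose proof is partly computer assisted.

\begin{Theorem}[Sagdeev~\cite{Sag}]
A general penny graph on $n$ vertices has at most $43n/18=(2.3888\ldots)n$ edges.
\end{Theorem}

Our main result lowers the constant to $7/3=2.3333\ldots$, and its proof needs no computer.

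\begin{Theorem}\label{tmain}
A general penny graph on $n\ge1$ vertices has at most $7(n-1)/3$ edges.
\end{Theorem}

We do not determine the optimal constant for all general penny graphs, but we do so for a natural class of them. By a \textit{triangle} or a \textit{rhombus} we always mean a face that is the interior of a cycle of length $3$ or $4$, respectively. All other faces, including the unbounded one, are \textit{large}.

\begin{Theorem}\label{tsharp}
There is an absolute constant $C$ such that a general penny graph on $n$ vertices, $b$ of which lie on large faces, has at most $9n/4+Cb$ edges. For every $n$, there is a general penny graph on $n$ vertices with $b=O(\sqrt n)$ and with $9n/4-O(\sqrt n)$ edges.
\end{Theorem}

Since $9/4<37/16$, no deformed grid can reach the constant $37/16$ in general position. This raises a question about the published lower bound, which we discuss in Section~\ref{scon}. For related extremal problems, see \cite{Epp,GPST,GPSiT,SS}.

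\vspace{2mm}\noindent
{\bf Proof outline.} Section~\ref{slocal} collects the geometry. Its key statement is Lemma~\ref{lkey}, which finds a collinear triple in a configuration of nine points. In Section~\ref{sdis} we prove Theorem~\ref{tmain} by discharging. The method was applied to this problem in~\cite{Sag}, with charges on the vertices only. We use Euler's formula to charge the faces as well, after which only pentagons and one type of vertex need special care. In Section~\ref{ssharp} we derive Theorem~\ref{tsharp} from Lemma~\ref{lkey} and two double countings.

\section{Structure around a vertex and a pentagon}\label{slocal}

Throughout this section we work in a general penny graph. A \textit{corner} at a vertex $V$ is the angle between two consecutive edges at $V$. A corner of size $(1+x)\pi/3$ has \textit{excess} $x$. Thus the excesses at $V$ sum to $6-\deg V$, and the excesses of a bounded face that is a simple $m$-gon sum to $2m-6$. We write $z(\theta)$ for the unit vector with argument $\theta\pi/3$.

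The first two lemmas are standard; compare \cite[Lemmas~1--3]{Sag}.

\begin{Lemma}\label{lbasic}
Every excess is nonnegative, and it is zero if and only if the corner belongs to a triangle. The excesses of a rhombus are $x,1-x,x,1-x$ in cyclic order, with $0<x<1$.
\end{Lemma}
\begin{proof}
Two edges at an angle less than $\pi/3$ would end at two points less than $1$ apart. If the angle is exactly $\pi/3$, then their ends are adjacent. The equilateral triangle so formed has no room for another vertex, so it is a face. Finally, consecutive angles of a rhombus sum to $\pi$, and all its excesses are positive.
\end{proof}

\begin{Lemma}\label{lthree}
No three consecutive corners at a vertex belong to triangles. All degrees are at most $5$.
\end{Lemma}
\begin{proof}
Three consecutive triangles would give two opposite edges. At a vertex of degree $6$ all excesses would vanish, and a larger degree would force a negative excess.
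\end{proof}

It follows that a triangle shares a side with at most one other triangle. We call it \textit{lone} if it shares none. Two triangles with a common side form a \textit{diamond}. The ends of the common side are the \textit{hinges} of the diamond, and its other two vertices are its \textit{tips}. Each of the four outer sides of a diamond joins a hinge to a tip. An edge that is not a side of any triangle is \textit{free}.

Let $t(V)$ be the number of triangles at $V$. By Lemma~\ref{lthree} we have $t(V)\le3$. If $t(V)=3$, we call $V$ \textit{special}. A special vertex has degree $5$, is a hinge of exactly one diamond, and has no free edges. Its third triangle is separated from that diamond by two corners whose excesses are positive and sum to $1$. If both of these corners belong to rhombi, we call the special vertex \textit{rhombic}.

Around a rhombic vertex $L$ we use the notation of Figure~\ref{fig}. The diamond has hinges $L,R$ and tips $U,D$, the third triangle is $LL_1L_2$, and the two rhombi are $LUU_1L_2$ and $LDD_1L_1$.

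\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\coordinate (L) at (0,0);
\coordinate (R) at (1,0);
\coordinate (U) at (0.5,0.866);
\coordinate (D) at (0.5,-0.866);
\coordinate (La) at (-0.866,-0.5);
\coordinate (Lb) at (-0.866,0.5);
\coordinate (Ua) at (-0.366,1.366);
\coordinate (Da) at (-0.366,-1.366);
\coordinate (X) at (0.5,1.866);
\draw[fill=black!10] (L)--(U)--(R)--(D)--cycle;
\draw[fill=black!10] (L)--(La)--(Lb)--cycle;
\draw (L)--(R) (U)--(Ua)--(Lb) (D)--(Da)--(La);
\draw[dashed] (U)--(X)--(Ua);
\draw[dotted,thick] (Da)--(X);
\foreach \p in {L,R,U,D,La,Lb,Ua,Da,X} \fill (\p) circle (1.3pt);
\node at (-0.38,0) {$L$};
\node[right] at (R) {$R$};
\node[right] at (U) {$U$};
\node[right] at (D) {$D$};
\node[left] at (La) {$L_1$};
\node[left] at (Lb) {$L_2$};
\node[left] at (Ua) {$U_1$};
\node[left] at (Da) {$D_1$};
\node[right] at (X) {$X$};
\end{tikzpicture}
\caption{A rhombic vertex $L$. A triangle on $UU_1$ would make $D_1$, $L$ and $X$ collinear.}
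\label{fig}
\end{figure}

\begin{Lemma}\label{lkey}
If $L$ is rhombic, then the edges $UU_1$ and $DD_1$ are free.
\end{Lemma}
\begin{proof}
After an isometry, we have
\[
L=0,\quad R=z(0),\quad U=z(1),\quad L_2=z(2+x),\quad L_1=z(3+x),\quad D=z(5)
\]
for some $0<x<1$. Suppose that $UU_1X$ is a triangle. We have $U_1-U=z(2+x)$, and $X$ lies on the side of $UU_1$ opposite to the rhombus. Hence $X=z(1)+z(1+x)$, which is a positive multiple of $z(1+x/2)$. Also $D_1=z(5)+z(3+x)$, which is a positive multiple of $z(4+x/2)=-z(1+x/2)$. So $L$ lies on the segment $D_1X$, a contradiction. The edge $DD_1$ is symmetric.
\end{proof}

This lemma is in the spirit of \cite[Lemma~7]{Sag}, where a different collinear triple is found next to the configuration called an apricot. In fact, Lemma~\ref{lkey} shows that apricots never occur in general position: in the labels of~\cite{Sag}, the points $D_3,L,U_2$ are collinear.

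\begin{Lemma}\label{lpent}
Let a bounded face be a simple pentagon, and let $x,x'$ be the excesses of two consecutive corners of it. Then $1<x+x'<2$.
\end{Lemma}
\begin{proof}
If three unit vectors divide the full angle into parts $\gamma_1,\gamma_2,\gamma_3$, then the squared length of their sum is
\begin{equation}\label{eq3}
3+2(\cos\gamma_1+\cos\gamma_2+\cos\gamma_3)=1-8\cos\frac{\gamma_1}2\cos\frac{\gamma_2}2\cos\frac{\gamma_3}2 .
\end{equation}
Let $A_1,\dots,A_5$ be the vertices of the pentagon in cyclic order, let $x_i$ be the excess at $A_i$, and put $w_i=A_{i+1}-A_i$. The $x_i$ are positive and sum to $4$. So no angle equals $\pi/3$ or $5\pi/3$, and all five diagonals are longer than $1$.

Suppose that $x_2+x_3\le1$. Then $w_1,w_2,w_3$ divide the full angle into parts of $2-x_2$, $2-x_3$ and $2+x_2+x_3$ times $\pi/3$. None of these exceeds $\pi$, so \eqref{eq3} gives $|A_1A_4|\le1$, a contradiction. Thus any two consecutive excesses sum to more than $1$. In particular, every $x_i$ is less than $2$.

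Now $w_2,w_4,w_5$ divide the full angle into parts of $4-x_3-x_4$, $2-x_5$ and $4-x_1-x_2$ times $\pi/3$, all less than $\pi$. By \eqref{eq3}, we get $|w_1+w_3|=|w_2+w_4+w_5|<1$. Hence the angle between $w_1$ and $w_3$, which is $(4-x_2-x_3)\pi/3$, exceeds $2\pi/3$. This means that $x_2+x_3<2$.
\end{proof}

\section{Discharging: proof of Theorem~\ref{tmain}}\label{sdis}

Consider a counterexample with the smallest number $n$ of vertices, and let it have $e$ edges. Every vertex has degree at least $3$, since otherwise we could delete it. The graph is not a union of two smaller induced subgraphs with at most one common vertex, since their bounds would add up to at most $7(n-1)/3$. So the graph is $2$-connected, every face is bounded by a cycle, and every excess is at most $3$.

Give each vertex $V$ the charge $6\deg V-5t(V)-18$. The possible values are as follows.
\[
\begin{array}{c|cccc}
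 & t=0 & t=1 & t=2 & t=3\\ \hline
\deg=3 & 0 & -5 & -10 & \\
\deg=4 & 6 & 1 & -4 & \\
\deg=5 & 12 & 7 & 2 & -3
\end{array}
\]
Give each bounded large face with $m$ sides the charge $15(m-4)$, and give the unbounded face $15$ times its number of sides. The terms $-5t(V)$ add up to $-15=15(3-4)$ per triangle. With $f=2-n+e$ faces, the total charge is therefore
\[
12e-18n+15(2e-4f)+60=42n-18e-60 .
\]
As $e>7(n-1)/3$, this total is negative. We will redistribute the charge in three stages so that nothing is left negative, which is a contradiction.

Call a vertex $V$ \textit{ordinary} if it has at least three corners of positive excess. By the table, an ordinary vertex starts with charge at least $t(V)$, and every other vertex starts with negative charge. Call a corner \textit{wide} if its excess is at least $1$, and \textit{narrow} otherwise. Wide corners occur only in large faces. A corner of a large face is \textit{closed} if neither of its two edges is free.

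\subsection{First stage: large faces pay their corners}

For each of its corners, a large face pays the following amount to the vertex of that corner, where $x$ is the excess:
\begin{itemize}
\item $10$ if $x=3$; \ $7$ if $2<x<3$; \ $4$ if $1\le x\le2$;
\item $3$ if the corner is narrow and the vertex is special;
\item $2$ if the corner is narrow and closed, and the vertex is not special;
\item $1$ otherwise.
\end{itemize}
Let $ch(V)$ be the charge of a vertex $V$ after this stage.

\begin{Proposition}\label{pvert}
We have $ch(V)=-3$ if $V$ is rhombic, and $ch(V)\ge0$ otherwise.
\end{Proposition}
\begin{proof}
A rhombic vertex receives nothing, and every other special vertex receives at least $3$. If $\deg V=4$ and $t(V)=2$, then two excesses sum to $2$, so $V$ has a wide corner and receives at least $4$. If $\deg V=3$ and $t(V)=1$, then two excesses sum to $3$. Either one of them exceeds $2$ or both corners are wide, so $V$ receives at least $7$. If $\deg V=3$ and $t(V)=2$, then $V$ has a corner of excess $3$ and receives $10$. All remaining vertices are ordinary.
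\end{proof}

\begin{Proposition}\label{pface}
If a face has negative charge after the first stage, then it is a bounded pentagon of one of the following two kinds.
\begin{enumerate}
\item[(i)] It has $\lambda\in\{1,2\}$ wide corners, its other $5-\lambda$ vertices are special, and its charge is $-\lambda$.
\item[(ii)] It has two wide corners, two special vertices, and a closed narrow corner at a vertex $Y$ that is not special. Its charge is $-1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The unbounded face can afford $15$ per corner. Consider a bounded face with $m\ge6$ sides, $r$ of whose corners have excess $3$. Each of these $r$ corners costs $3+2x+1$. Every other corner costs strictly less than $3+2x$, and there is such a corner because the excesses sum to $2m-6$. The total cost is an integer, so it is at most
\[
3m+2(2m-6)+r-1=7m-13+r .
\]
This is at most $15(m-4)$ provided that $r\le 8m-47$. For $m\ge7$ this follows from $r\le m$. For $m=6$ we have $r\le1$, since six positive excesses sum to $6$.

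A bounded pentagon starts with $15$. By Lemma~\ref{lpent}, its excesses are less than $2$ and no two of its wide corners are consecutive. So it has at most two wide corners, each costing $4$, and its other corners cost at most $3$ each. The only ways to exceed $15$ are
\[
4+3+3+3+3,\qquad 4+4+3+3+3,\qquad 4+4+3+3+2. \qedhere
\]
\end{proof}

\subsection{Second stage: pentagons are repaid}

Let $F$ be a pentagon from Proposition~\ref{pface}. All its narrow corners are closed, and each of its sides has a narrow end. So each side of $F$ is a side of a triangle. The triangles on two consecutive sides are distinct and share no edge, because the corner of $F$ between them has excess less than $2$. By Lemma~\ref{lthree}, every vertex of $F$ therefore has a second corner of positive excess. In particular, a vertex at which $F$ has a wide corner has degree $4$ and lies in two triangles.

Suppose that a side of $F$ belongs to a diamond. Its end that is a hinge also lies in the triangle on the adjacent side of $F$, so this end is special. A special vertex arises in this way from at most one side of $F$. Hence at least $\lambda$ sides of $F$ belong to lone triangles in case~(i), and at least three do in case~(ii). We choose $\lambda$ such sides in case~(i), and one such side not containing $Y$ in case~(ii). Each chosen side will bring one unit to $F$, which restores its charge to $0$.

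Let $VV'$ be a chosen side and $VV'T$ its lone triangle. Each of $V,V'$ is either special, or has degree $4$ and a wide corner in $F$. In both cases it has exactly one other corner of positive excess, and this corner is adjacent to the edge leading to $T$. The rule is as follows.
\begin{itemize}
\item If this other corner lies in a large face for at least one of $V,V'$, then one such end pays $1$ to $F$.
\item Otherwise both of these corners lie in rhombi, and $T$ pays $1$ to $F$.
\end{itemize}

\begin{Proposition}\label{psecond}
A vertex that pays at the second stage is either ordinary, and then it pays at most $1$ for each lone triangle containing it, or it is not ordinary, and then it pays at most its charge $ch$.
\end{Proposition}
\begin{proof}
Suppose that $V$ pays by the first rule. Then $V$ is not ordinary, and both its corners of positive excess are closed and lie in large faces. If $V$ is special, then $ch(V)=3$. It lies in only one lone triangle, so it pays at most twice. If $\deg V=4$, then it pays only to pentagons in which its corner is wide, and at most twice to each. With one wide corner we have $ch(V)=-4+4+2=2$, and with two we have $ch(V)=4$. This suffices.

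Suppose that $T$ pays by the second rule. It does so at most once for each lone triangle containing it, namely for the opposite side. It remains to show that $T$ is ordinary. Let $x,x'$ be the excesses of $F$ at $V,V'$. The rhombus on $VT$ has excess $1-x$ or $2-x$ at $V$, and hence $x$ or $x-1$ at $T$. Likewise, the rhombus on $V'T$ has excess $x'$ or $x'-1$ at $T$. These are distinct corners, since $\deg T\ge3$. By Lemma~\ref{lpent}, the sum of their excesses is not an integer. But all the excesses at $T$ sum to an integer, so $T$ has a third corner of positive excess.
\end{proof}

\subsection{Third stage: rhombic vertices are repaid}

Only the rhombic vertices are still negative. Consider a diamond with a rhombic hinge $L$, labeled as in Figure~\ref{fig}, and list the corners at its tip $U$ in cyclic order. The first belongs to the triangle $LUR$ and the second to the rhombus $LUU_1L_2$. The third does not belong to a triangle, by Lemma~\ref{lkey}. Neither does the last one, which is adjacent to $UR$, by Lemma~\ref{lthree}. This leaves four possibilities for $U$, and the same four for $D$.
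\begin{enumerate}
\item[(a)] $\deg U=3$ and $t(U)=1$. The last corner has excess between $2$ and $3$, so $ch(U)=2$.
\item[(b)] $\deg U=4$ and $t(U)=1$. Then $ch(U)\ge1$.
\item[(c)] $\deg U=5$ and $t(U)=1$. Then $ch(U)\ge7$.
\item[(d)] $\deg U=5$ and $t(U)=2$. The fourth corner belongs to a triangle, and $ch(U)\ge2$.
\end{enumerate}
The diamond takes the whole charge $ch$ from a tip of type (a), (b) or (c), and half of it from a tip of type~(d). If $R$ is ordinary, the diamond also takes $ch(R)$.

No vertex becomes negative. A tip of type (a), (b) or (c) and an ordinary hinge lie in no triangle outside this diamond, so they pay nothing else. A tip of type~(d) is ordinary and lies in one more triangle. For that triangle it pays at most the other half of its charge if the triangle is part of a diamond, and at most $1$ if it is lone. Both are affordable. An ordinary vertex $V$ that is not involved in this stage pays at most $t(V)$ in total by Proposition~\ref{psecond}, which it can afford too.

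\begin{Proposition}
The diamond collects at least $3$, and at least $6$ if both its hinges are rhombic.
\end{Proposition}
\begin{proof}
Each tip contributes at least $1$. Moreover, $U$ contributes at least $2$ if the side $UR$ borders a large face. Indeed, in case~(b) that face has paid at least $1$ to $U$. In case~(d) its corner at $U$ is closed, so $ch(U)\ge4$. The same holds for $D$ and the side $DR$.

If $R$ is ordinary, then it has degree $5$ and contributes at least $2$, so we are done.

If $R$ is neither ordinary nor rhombic, then it lies on a large face by Proposition~\ref{pvert}. Every corner of positive excess at $R$ is adjacent to $RU$ or to $RD$. So one of the tips contributes at least $2$, and we are done again.

Finally, let $R$ be rhombic. Then all four sides of the diamond border rhombi, which excludes~(a). Lemma~\ref{lkey}, applied to $R$, excludes~(d). A tip of type~(c) contributes at least $7$, so assume that both tips are of type~(b). Along each side of the diamond, the two excesses of the adjacent rhombus sum to $1$. Of this total of $4$, exactly $2$ is at $L$ and $R$, and so $2$ is at $U$ and $D$. All the excesses at $U$ and $D$ sum to $4$. Hence the two remaining corners, one at $U$ and one at $D$, have total excess $2$, and one of them is wide. Therefore $ch(U)+ch(D)\ge1+1+4=6$.
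\end{proof}

Each such diamond now pays $3$ to each of its rhombic hinges. No charge remains negative, and Theorem~\ref{tmain} is proved.

\section{Graphs with few large faces: proof of Theorem~\ref{tsharp}}\label{ssharp}

\subsection{The upper bound}

Call a vertex \textit{inner} if it lies on no large face. All excesses at an inner vertex are less than $1$. So it has degree $5$, or it has degree $4$ and lies in at most one triangle. Let $k(V)$ be the number of rhombi at an inner vertex $V$. We distinguish five types.
\[
\begin{array}{c|l|c|c}
\text{type}&\text{description}&k&\text{number of free edges}\\ \hline
S&\text{special, and thus rhombic}&2&0\\
H&\text{a hinge of degree $5$ that is not special}&3&2\\
J&\text{of degree $5$, not a hinge}&3,4\text{ or }5&2k-5\\
A&\text{of degree $4$, in one triangle}&3&2\\
B&\text{of degree $4$, in no triangle}&4&4
\end{array}
\]
Let $n_S,n_H,n_J,n_A,n_B$ be the numbers of inner vertices of these types. Degrees are bounded, so the other vertices affect each count below by $O(b)$.

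First, the numbers $1-2x$, where $x$ runs over the excesses of a rhombus, sum to $0$. Their sum over the rhombus corners at an inner vertex $V$ is $k(V)-2(6-\deg V)$. Hence
\begin{equation}\label{eqa}
n_H-n_A+\sum_{V\text{ of type }J}\big(k(V)-2\big)=O(b).
\end{equation}

Second, consider a free edge at an inner vertex $V$, and add the excesses of the two corners adjacent to it at $V$. The sum is not $1$, as otherwise $V$ would have two opposite edges. Call the edge \textit{incoming} at $V$ if the sum is less than $1$, and \textit{outgoing} if it is greater. A free edge between two inner vertices separates two rhombi, so its two sums add up to $2$. It is therefore incoming at one end and outgoing at the other.

At a vertex of degree $5$ the total excess is $1$, so all free edges are incoming. At a vertex of type $A$, any two of the three positive excesses sum to more than $1$, so both free edges are outgoing. At a vertex of type $B$, the sums for two non-consecutive edges add up to $2$. So two consecutive edges are incoming and the other two are outgoing. Hence
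\begin{equation}\label{eqb}
2n_H-2n_A+\sum_{V\text{ of type }J}\big(2k(V)-5\big)=O(b).
\end{equation}
Subtracting \eqref{eqb} from twice \eqref{eqa} gives $n_J=O(b)$, and then $n_H-n_A=O(b)$. By the degree sum formula,
\[
4e-9n=n_S+n_H+n_J-n_A-n_B+O(b)=n_S-n_B+O(b).
\]
It remains to prove that $n_S\le n_B+O(b)$.

Call a vertex $L$ of type $S$ \textit{typical} if all vertices within graph distance $2$ of it are inner and not of type $J$. All but $O(b)$ vertices of type $S$ are typical.

\begin{Proposition}\label{ptyp}
If $L$ is typical, then $U_1$ is of type $B$, the edge $U_1U$ is incoming at $U_1$, and the edge $U_1L_2$ is outgoing at $U_1$. The symmetric statement holds for $D_1$.
\end{Proposition}
\begin{proof}
The tip $U$ has a free edge by Lemma~\ref{lkey}, so it is not special. It is not of type $H$ either, since a vertex of type $H$ is not a tip. Thus $U$ is of type $A$. Consequently, $UU_1$ is outgoing at $U$ and incoming at $U_1$. In particular, $U_1$ is not of type $A$.

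Suppose that $L_2$ is special. Then one of its two neighbors on the rhombus $LUU_1L_2$ is a tip of its diamond. By the argument just given, that tip is of type $A$. But neither $L$ nor $U_1$ is of type $A$. So $L_2$ is not special, and by symmetry neither is $L_1$.

Suppose that the triangle $LL_1L_2$ is lone. Then $L_1$ and $L_2$ are both of type $A$, and the side $L_1L_2$ borders a rhombus. This rhombus has total excess $1$ at $L_1$ and $L_2$. The two rhombi at $L$ together also have total excess $1$ at $L_1$ and $L_2$. But any two rhombus corners at a vertex of type $A$ have total excess greater than $1$, so these four corners have total excess greater than $2$, a contradiction.

Hence $L_1$ and $L_2$ are the hinges of a diamond, and $L_2$ is of type $H$. The edge $L_2U_1$ is then free. It is incoming at $L_2$, and so it is outgoing at $U_1$. Only vertices of type $B$ have both incoming and outgoing edges.
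\end{proof}

At a vertex of type $B$, exactly two rhombi lie between an incoming and an outgoing edge. By Proposition~\ref{ptyp}, each typical vertex is the opposite vertex of two such rhombi. So there are at most $n_B$ typical vertices, and the upper bound follows.

\subsection{The construction}\label{sgrid}

We use a deformed grid. As far as we recall, this idea is due to T\'oth~\cite{Toth97}, and we claim no novelty for it. Let $m$ be the largest even integer with $m^2\le n$. Put $u_i=z(0)$ and $v_i=z(1)$ for odd $i$. Put $u_i=z(-\alpha_i)$ and $v_i=z(1+\beta_i)$ for even $i$, where $\alpha_i,\beta_i\in(0,1/2)$. Consider the points
\[
P_{ij}=u_1+\dots+u_i+v_1+\dots+v_j,\qquad 0\le i,j<m .
\]
A nonempty sum $u$ of the vectors $u_i$ and a nonempty sum $v$ of the vectors $v_j$ both have length at least $1$. The angle between them lies in $[\pi/3,2\pi/3]$, so
\[
|u\pm v|^2\ge|u|^2+|v|^2-|u||v|\ge|u||v|\ge1 .
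\]
Thus the points form a penny graph. Its edges are the $2m(m-1)$ grid edges and one diagonal in each of the $m^2/4$ cells spanned by $u_i,v_j$ with $i,j$ odd. This makes $9m^2/4-2m$ edges, and only the unbounded face is large.

Consider three of the points. If each vector of even index occurs in all three sums or in none, then the points belong to one diamond and are not collinear. Otherwise some such vector occurs in exactly one or exactly two of the sums. As its angle varies, one of the points moves along a circular arc relative to the other two. So the three points are collinear for at most two values of that angle. Hence almost every choice of the $\alpha_i$ and $\beta_i$ gives a general penny graph. Adding $n-m^2=O(\sqrt n)$ distant points in general position completes the proof of Theorem~\ref{tsharp}.

\section{Concluding remarks}\label{scon}

\noindent
\textbf{The constant $37/16$.} There is a natural way to get $37n/16-O(\sqrt n)$ edges from the grid of Section~\ref{sgrid}. Fix $\gamma\in(1/2,1)$ and, for $i\equiv2\pmod4$, take $u_i=z(-\gamma)$ and $v_i=z(2-\gamma)$. For $i\equiv0\pmod4$, keep $\alpha_i<\gamma$ and $\beta_i<1-\gamma$. Every $4\times4$ block of points then gains a fifth diagonal, which gives $37$ edges per $16$ vertices. However, this graph is never general. The vectors
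\[
P_{30}-P_{11}=z(-\gamma)+z(-1)\qquad\text{and}\qquad P_{02}-P_{11}=z(3)+z(2-\gamma)
\]
point in opposite directions, which is an instance of Lemma~\ref{lkey}.

Our recollection is that the construction in~\cite{Toth97} is of this form. We did not have access to that text and have quoted its results from~\cite{Sag}, so we do not assert that its lower bound is false. What Theorem~\ref{tsharp} proves is that any family of general penny graphs with $(37/16-o(1))n$ edges must have a positive proportion of its vertices on large faces. We suggest that the lower bound be checked again. None of our proofs depends on it.

\vspace{1.5mm}\noindent
\textbf{Limitations of the method.} Our results place the optimal constant between $9/4$ and $7/3$. Sagdeev~\cite{Sag} suspected that it is equal or close to $37/16$, and we have neither proved nor disproved this. The difficulty lies with pentagons all of whose sides belong to triangles. Some of them spend their entire charge in Section~\ref{sdis}, and a substantial improvement seems to require looking at the faces beyond their neighbors. In view of Theorem~\ref{tsharp}, we ask whether every general penny graph on $n$ vertices has at most $9n/4$ edges.

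\end{document}
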